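\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bF}{\mathbf F}
\newcommand{\bW}{\mathbf W}
\newcommand{\bP}{\mathbf P}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title[An elementary potential estimate for the $p$-Laplace system]
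{An elementary proof of the potential estimate\\ for the $p$-Laplace system with data in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cianchi and Schwarzacher bounded local weak solutions to the $p$-Laplace system with right-hand side $-\dive\bF$ by a Havin--Maz'ya--Wolff potential of $|\bF|^{p'}$, and showed that points of finite potential are Lebesgue points. We give a short proof of this theorem, for every $p\in(1,\infty)$, that uses no regularity theory and no iteration. The solution is compared with an explicit homogeneous extension of its values on a sphere. This gives a linear differential inequality for the $p$-th root of the scaled energy, and one integration produces the potential.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

This note concerns the pointwise behavior of local weak solutions $\bu:\Omega\to\R^N$ to the system
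\begin{equation}\label{sys}
-\dive(|\nabla\bu|^{p-2}\nabla\bu)=-\dive\bF\qquad\text{in }\Omega .
\end{equation}
Throughout, $\Omega\subset\R^n$ is open, $n\ge2$, $N\ge1$, $1<p<\infty$, and $\bF\in L^{p'}_{\rm loc}(\Omega;\R^{N\times n})$ with $p'=p/(p-1)$. A local weak solution is a function $\bu\in W^{1,p}_{\rm loc}(\Omega;\R^N)$ such that
\begin{equation}\label{weak}
\int_{\Omega'}|\nabla\bu|^{p-2}\nabla\bu\cdot\nabla\varphi\,dy=\int_{\Omega'}\bF\cdot\nabla\varphi\,dy
\end{equation}
for all open sets $\Omega'\subset\subset\Omega$ and all $\varphi\in W^{1,p}_0(\Omega';\R^N)$. Vectors and matrices carry the Euclidean norm.

Bounds for solutions by nonlinear potentials go back to Kilpel\"ainen and Mal\'y \cite{KM}, who treated single equations with measure data. Gradient bounds of the same type are in \cite{DM}, and systems with measure data are the subject of \cite{KuMi}. For system \eqref{sys}, pointwise gradient estimates were obtained in \cite{BCDKS}, and the pointwise estimate for $\bu$ itself is due to Cianchi and Schwarzacher \cite{CS}. Our purpose is to prove the latter from first principles.

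Write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $\mean f_B=\dashint_Bf\,dy$ for the average of $f$ over a ball $B$. The potential in question is
\[
\bW^R_{\frac p{p+1},p+1}f(x)=\int_0^R\bigg(\dashint_{B_r(x)}|f|\,dy\bigg)^{\frac1p}dr .
\]

\begin{theorem}[{\cite[Theorem 1.1]{CS}}]\label{main}
There is a constant $C=C(n,N,p)$ such that every local weak solution $\bu$ to \eqref{sys} satisfies
\begin{equation}\label{point}
|\bu(x)|\le C\,\bW^R_{\frac p{p+1},p+1}\big(|\bF|^{p'}\big)(x)+C\dashint_{B_R(x)}|\bu|\,dy
\end{equation}
for a.e.\ $x\in\Omega$ and all $R>0$ with $B_R(x)\subset\Omega$. Furthermore, every $x\in\Omega$ at which the right-hand side is finite for some such $R$ is a Lebesgue point of $\bu$.
\end{theorem}

\begin{remark}\label{sharper}
We prove both assertions with the potential in \eqref{point} replaced by
\[
\bP^R\bF(x)=\int_0^R\bigg(\dashint_{B_r(x)}|\bF-\mean\bF_{B_r(x)}|^{p'}dy\bigg)^{\frac1p}dr .
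\]
This is a stronger statement, since $\bP^R\bF\le2^{\frac1{p-1}}\bW^R_{\frac p{p+1},p+1}(|\bF|^{p'})$, and it includes the refinement noted in \cite[Remark 1.5]{CS}.
\end{remark}

In \cite{CS}, Theorem \ref{main} is deduced from an oscillation estimate, by means of weighted Hardy inequalities for quasi-increasing functions. That estimate rests on the gradient bounds of \cite{BCDKS}, and through them on the $C^{1,\alpha}$ theory of the homogeneous system that originates in \cite{U}. It is a separate result, which we neither use nor reprove. The other customary route to potential estimates, as in \cite{DM,KuMi}, compares $\bu$ with $p$-harmonic functions on a sequence of shrinking balls and iterates. It also takes an a priori estimate for the homogeneous problem as an input.

Our first step is instead the following bound for the potential of the energy density.

\begin{theorem}\label{energy}
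There is a constant $C=C(n,N,p)$ such that every local weak solution $\bu$ to \eqref{sys} satisfies
\begin{equation}\label{en}
\int_0^R\bigg(\dashint_{B_r(x)}|\nabla\bu|^pdy\bigg)^{\frac1p}dr
\le C\,\bP^R\bF(x)+CR\bigg(\dashint_{B_R(x)}|\nabla\bu|^pdy\bigg)^{\frac1p}
\end{equation}
whenever $B_R(x)\subset\subset\Omega$.
\end{theorem}

Both theorems are proved in Section \ref{proofs}. The only tools are basic facts on Sobolev functions and the inequalities of H\"older, Poincar\'e and Sobolev. The key test function is $\bu-\bv$, where $\bv$ extends the values of $\bu$ on a sphere homogeneously, with a small positive degree.

This competitor is not new. Deriving energy decay from a comparison of the energies in a ball and on its boundary is Morrey's method \cite{M}. The gain over the critical constant in higher dimensions is the basis of Almgren's H\"older theorem for multiple valued functions \cite{A}; see also \cite{DS}. The closest work is that of Bouafia, De Pauw and Wang \cite{BDW}, who use the same extension to prove H\"older continuity of almost minimizers of the $p$-energy. Lemma \ref{ext} below is a form of their radial comparison lemma, and we include its short proof. What we add is the observation that, for \eqref{sys}, an alternative at each radius turns this comparison into the linear inequality \eqref{ode}, whose integral is exactly \eqref{en}. Section \ref{norms}, which plays no part in the proofs, comments on norm estimates.

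\section{Proofs of Theorems \ref{main} and \ref{energy}}\label{proofs}

The letter $C$ denotes constants depending only on $n$, $N$ and $p$, and $\nabla_\tau$ is the tangential gradient on a sphere. We use the following textbook facts.
\begin{itemize}
\item[(a)] If $\bu\in W^{1,p}(B_R)$, then for a.e.\ $r\in(0,R)$ the trace of $\bu$ on the concentric sphere $\partial B_r$ belongs to $W^{1,p}(\partial B_r)$, and $|\nabla_\tau\bu|\le|\nabla\bu|$ a.e.\ on $\partial B_r$.
\item[(b)] Poincar\'e's inequality holds on balls, and on the unit sphere $S\subset\R^n$ in the form $\int_S|\bw|^p\le C\int_S|\nabla_\tau\bw|^p$ for $\bw\in W^{1,p}(S)$ with mean value zero.
\item[(c)] Sobolev's inequality $\|\bw\|_{L^q(B_1)}\le C\|\nabla\bw\|_{L^p(B_1)}$ holds for $\bw\in W^{1,p}_0(B_1)$ and $q=\frac{np}{n-1}$.
\end{itemize}

For $p<n$, the extension of degree zero gives the inequality in the next lemma with $\kappa=n-p$. The point is that a small positive degree does strictly better.

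\begin{lemma}\label{ext}
Let $1<p\le n$. There is a constant $\kappa=\kappa(n,N,p)>n-p$ such that every $\bw\in W^{1,p}(\partial B_r;\R^N)$ is the trace of some $\bv\in W^{1,p}(B_r;\R^N)$ with
\[
\kappa\int_{B_r}|\nabla\bv|^pdy\le r\int_{\partial B_r}|\nabla_\tau\bw|^pd\mathcal H^{n-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $\partial B_r=S$ and that $\bw$ has mean value zero. Given $\alpha\in(0,1)$, set $\bv(\rho\theta)=\rho^\alpha\bw(\theta)$ for $0<\rho\le1$ and $\theta\in S$. Then $|\nabla\bv|^2=\rho^{2\alpha-2}(|\nabla_\tau\bw|^2+\alpha^2|\bw|^2)$, so that
\begin{equation}\label{polar}
(n-p+\alpha p)\int_{B_1}|\nabla\bv|^pdy=\int_S\big(|\nabla_\tau\bw|^2+\alpha^2|\bw|^2\big)^{\frac p2}d\mathcal H^{n-1}.
\end{equation}
In particular, $\bv$ belongs to $W^{1,p}(B_1)$ and has trace $\bw$. This is clear for smooth $\bw$, and follows in general by density.

Let $\gamma=\min\{p,2\}$. For $s,t\ge0$ we have
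\[
(t^2+\alpha^2s^2)^{\frac p2}\le t^p+C\alpha^\gamma(t^p+s^p).
\]
Indeed, the difference $(t^2+\alpha^2s^2)^{p/2}-t^p$ is at most $\alpha^ps^p$ if $p\le2$, by subadditivity, and at most $\frac p2\alpha^2(t^2+s^2)^{p/2}$ if $p>2$, by the mean value theorem. Hence, by (b), the right-hand side of \eqref{polar} does not exceed $(1+C\alpha^\gamma)\int_S|\nabla_\tau\bw|^p$. The inequality of the lemma thus holds with
\[
\kappa=\frac{n-p+\alpha p}{1+C\alpha^\gamma}.
\]
Since $\gamma>1$, this number exceeds $n-p$ if $\alpha$ is small enough.
\end{proof}

From now on, $\bu$ is a local weak solution to \eqref{sys}, a point $x\in\Omega$ is fixed, and $B_r=B_r(x)$. For $B_r\subset\subset\Omega$, put
\[
E(r)=r\bigg(\dashint_{B_r}|\nabla\bu|^pdy\bigg)^{\frac1p},\qquad
G(r)=r\bigg(\dashint_{B_r}|\bF-\mean\bF_{B_r}|^{p'}dy\bigg)^{\frac1p}.
\]
Then $\bP^R\bF(x)=\int_0^RG(r)\frac{dr}r$, and
\begin{equation}\label{doub}
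E(s)\le2^{\frac np}E(r)\qquad\text{if }s\le r\le2s .
\end{equation}
Note that \eqref{weak} is unaffected if a constant matrix is subtracted from $\bF$.

The second lemma is the standard Caccioppoli inequality with an $L^1$ norm on the right. We prove it by the familiar device of raising the cut-off function to a suitable power.

\begin{lemma}\label{cacc}
If $B_r\subset\subset\Omega$, then $\displaystyle E(r/2)\le C\dashint_{B_r}|\bu|\,dy+CG(r)$.
\end{lemma}

\begin{proof}
Passing to $\bu(x+rz)/r$ and $\bF(x+rz)-\mean\bF_{B_r}$, we may assume that $r=1$ and $\mean\bF_{B_1}=0$. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Let $k=n(p-1)+1$ and, with all norms taken over $B_1$, set
\[
X=\|\eta^k\nabla\bu\|_p,\qquad Y=\|\eta^{k-1}\bu\|_p,\qquad Z=\|\bF\|_{p'}^{1/(p-1)}.
\]
The choice $\varphi=\eta^{kp}\bu$ in \eqref{weak} and H\"older's inequality give
\[
X^p\le CX^{p-1}Y+CZ^{p-1}(X+Y),
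\]
so $X\le C(Y+Z)$ by Young's inequality. By (c), it follows that $\|\eta^k\bu\|_q\le C(X+Y)\le C(Y+Z)$, where $q=\frac{np}{n-1}$. Our choice of $k$ means that $\frac1p=\frac{1-1/k}q+\frac1k$. Since $\eta^{k-1}|\bu|=|\eta^k\bu|^{1-1/k}|\bu|^{1/k}$, the inequalities of H\"older and Young yield
\[
Y\le\|\eta^k\bu\|_q^{1-\frac1k}\|\bu\|_1^{\frac1k}\le\tfrac12(Y+Z)+C\|\bu\|_1 .
\]
Thus $Y\le Z+C\|\bu\|_1$, and therefore $X\le C(\|\bu\|_1+Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
The function $D(r)=\int_{B_r}|\nabla\bu|^pdy$ is non-decreasing and absolutely continuous on $[0,R]$, with $D'(r)=\int_{\partial B_r}|\nabla\bu|^pd\mathcal H^{n-1}$ for a.e.\ $r$. We may assume that $D(R)>0$. Let $r_0=\inf\{r>0:D(r)>0\}$. Then $E(r)=0$ for $0<r\le r_0$. On $(r_0,R]$ the function $E$, a constant multiple of $r^{1-n/p}D^{1/p}$, is locally absolutely continuous, and
\begin{equation}\label{der}
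rE'=\frac Ep\Big(\frac{rD'}D-(n-p)\Big)\qquad\text{a.e.}
\end{equation}
We claim that, for some $\delta=\delta(n,N,p)>0$,
\begin{equation}\label{ode}
\delta E(r)\le rE'(r)+CG(r)\qquad\text{for a.e. }r\in(r_0,R).
\end{equation}
If $p>n$, this follows from \eqref{der} with $\delta=(p-n)/p$, because $D'\ge0$.

Let $p\le n$. With $\kappa$ as in Lemma \ref{ext}, fix $\varepsilon\in(0,1)$ so small that
\[
\lambda:=\kappa\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^p>n-p,
\]
and set $\delta=(\lambda-n+p)/p$. Then \eqref{der} reads
\begin{equation}\label{der2}
\delta E-rE'=\frac Ep\Big(\lambda-\frac{rD'}D\Big).
\end{equation}
By (a) and Lemma \ref{ext}, for a.e.\ $r\in(r_0,R)$ there is a function $\bv$ such that $\bu-\bv\in W^{1,p}_0(B_r)$ and $\kappa\int_{B_r}|\nabla\bv|^pdy\le rD'(r)$. Write
\[
a=\|\nabla\bu\|_{L^p(B_r)}>0,\qquad b=\|\nabla\bv\|_{L^p(B_r)},\qquad f=\|\bF-\mean\bF_{B_r}\|_{L^{p'}(B_r)}.
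\]
Use \eqref{weak} with $\varphi=\bu-\bv$ and with $\bF-\mean\bF_{B_r}$ in place of $\bF$. By H\"older's inequality,
\[
a^p\le a^{p-1}b+f\,(a+b).
\]
There are two alternatives.
\begin{itemize}
\item If $f\le\varepsilon a^{p-1}$, then $(1-\varepsilon)a\le(1+\varepsilon)b$. Hence $\lambda D(r)=\lambda a^p\le\kappa b^p\le rD'(r)$, and the right-hand side of \eqref{der2} is non-positive.
\item If $f>\varepsilon a^{p-1}$, then $E(r)\le\varepsilon^{-1/(p-1)}G(r)$. Since $D'\ge0$, the right-hand side of \eqref{der2} is at most $\frac\lambda pE(r)\le CG(r)$.
\end{itemize}
This proves \eqref{ode}. Divide it by $r$ and integrate over $(s,R)$, where $r_0<s<R$, to get
\[
\delta\int_s^RE(r)\frac{dr}r\le E(R)-E(s)+C\int_s^RG(r)\frac{dr}r\le E(R)+C\,\bP^R\bF(x).
\]
Letting $s$ decrease to $r_0$ gives \eqref{en}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be any point such that $B_R=B_R(x)\subset\Omega$ and
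\[
M:=\bP^R\bF(x)+\dashint_{B_R}|\bu|\,dy<\infty .
\]
For every $r\in(R/2,R)$, inequality \eqref{doub} and Lemma \ref{cacc} give
\[
E(R/4)\le CE(r/2)\le C\dashint_{B_R}|\bu|\,dy+CG(r).
\]
Integration over $(R/2,R)$ with respect to $dr/r$ shows that $E(R/4)\le CM$. Hence, by Theorem \ref{energy} applied on $B_{R/4}$,
\begin{equation}\label{fin}
\int_0^{R/4}E(r)\frac{dr}r\le CM .
\end{equation}
Next, for $0<s<t<R$,
\begin{equation}\label{means}
|\mean\bu_{B_t}-\mean\bu_{B_s}|\le\int_s^t\dashint_{B_r}|\nabla\bu|\,dy\,dr\le\int_s^tE(r)\frac{dr}r .
\end{equation}
The first inequality follows for smooth functions by differentiating $\mean\bu_{B_r}=\dashint_{\{|z|<1\}}\bu(x+rz)\,dz$ in $r$, and in general by approximation. By \eqref{fin} and \eqref{means}, the limit $\bu^*(x)=\lim_{s\to0^+}\mean\bu_{B_s}$ exists, and
\[
|\bu^*(x)|\le|\mean\bu_{B_{R/4}}|+CM\le CM .
\]
The averages $\mean\bu_{B_s(x)}$ converge to $\bu(x)$ for a.e.\ $x$, and \eqref{point} is trivial when $M=\infty$. In view of Remark \ref{sharper}, inequality \eqref{point} is proved.

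Finally, \eqref{doub} and \eqref{fin} imply that $E(s)\le C\int_s^{2s}E(r)\frac{dr}r\to0$ as $s\to0^+$. By Poincar\'e's inequality,
\[
\bigg(\dashint_{B_s}|\bu-\bu^*(x)|^pdy\bigg)^{\frac1p}\le CE(s)+|\mean\bu_{B_s}-\bu^*(x)|\to0 .
\]
Thus $x$ is a Lebesgue point of $\bu$, even in the $L^p$ sense.
\end{proof}

\section{Norm estimates}\label{norms}

The Lorentz and Orlicz bounds of \cite[Section 3]{CS} use the system only through Theorem \ref{main}, so they too are now independent of the regularity theory for $p$-harmonic functions. Inequality \eqref{ode} also controls oscillations, within a restricted range of exponents. We keep the notation of Section \ref{proofs}.

\begin{proposition}\label{camp}
Let $\delta$ be as in \eqref{ode}, and let $0\le\beta<\delta$. If $B_R\subset\subset\Omega$ and $G(r)\le Kr^\beta$ for all $r\in(0,R)$, then
\[
\dashint_{B_r}|\bu-\mean\bu_{B_r}|\,dy\le C\Big(\frac rR\Big)^\delta E(R)+\frac{CK}{\delta-\beta}\,r^\beta\qquad\text{for }r\in(0,R).
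\]
\end{proposition}

\begin{proof}
By Poincar\'e's inequality, the left-hand side is at most $CE(r)$. We may assume that $E(r)>0$. Then \eqref{ode} gives $(\rho^{-\delta}E(\rho))'\ge-CK\rho^{\beta-\delta-1}$ for a.e.\ $\rho\in(r,R)$, and it suffices to integrate over $(r,R)$.
\end{proof}

If the assumption on $G$ holds locally uniformly in the center, then $\bu\in{\rm BMO}_{\rm loc}(\Omega)$ for $\beta=0$, and $\bu\in C^\beta_{\rm loc}(\Omega)$ for $0<\beta<\delta$, by Campanato's theorem. Larger H\"older exponents and Lipschitz bounds are obtained in \cite{CS} from gradient regularity, and are not reached by the present argument.

\end{document}
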